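# Guaranteed Downhill Moves for Basin-Hopping and the Shortest Distance in the Lowest Energy Structures of Lennard-Jones Clusters of Any Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that all interatomic distances in a global minimum of a three-dimensional Lennard-Jones cluster exceed $0.87\sigma$, for every number of atoms $N$. The best previous bound valid at all sizes was $0.768\sigma$, and Kiessling and Wales have conjectured the bound $\sigma$. The proof is constructive. At any stationary point with a distance of $0.87\sigma$ or less, one of $N+2$ explicit moves, each displacing at most two atoms, lowers the energy by more than $0.1\epsilon$. The argument combines force balance and relaxation into a vacancy with a positive definite kernel that limits the attraction felt by one atom. It needs no computer search.

## I. Introduction

Stochastic global optimization finds low energy structures very effectively, but it cannot show that nothing lower exists. Rigorous information about the global minimum therefore has two uses. It narrows the region that an exhaustive search must cover, and it identifies structures that a stochastic search can always improve.

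The standard example is the Lennard-Jones (LJ) cluster, with energy

$$E=\sum_{i<j}V(r_{ij}),\qquad V(r)=4\epsilon\left[(\sigma/r)^{12}-(\sigma/r)^{6}\right].$$

Wales and Doye [1] used basin-hopping to locate all the lowest structures then known up to $N=110$. Such structures are only candidates, and their entry for $N=98$ was later superseded [2]. Global optimality has been certified for $N=5$ [3], for $N=6$ [4,6], and very recently for $N=7$ [5,6]. Size-dependent bounds on distances in the global minimum are given in Refs. 4, 6 and 7.

One property that can be established at every size is a lower bound on the shortest distance, $r_{\min}$. Xue [8] obtained $0.561\sigma$. This was raised to $0.686\sigma$ by Blanc [9], $0.694\sigma$ by Vinkó [10], $0.763\sigma$ by Schachinger *et al.* [11], and $0.768\sigma$ by Yuhjtman [12]. Kiessling and Wales [13] list the last value as the best known. They find $r_{\min}\ge1.0136\sigma$ in the lowest known structures up to $N=1000$, and conjecture that $r_{\min}\ge\sigma$ always holds.

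The established argument removes one atom of the closest pair. The repulsion of that pair cannot exceed the attraction of all the other atoms, which is bounded by packing spheres of diameter $r_{\min}$. This loses accuracy in two places. It allows all the surrounding atoms to be as crowded as the closest pair, and it ignores the further compressed contacts needed to hold that pair in place.

In the present work we address both losses and prove that $r_{\min}>0.87\sigma$. Several ingredients have precedents.

- Moving a poorly bound atom to the surface is the idea of the angular move in Ref. 1.
- Yuhjtman [12] charged overlaps between spheres to the pair repulsion when bounding the total energy.
- Positive definite kernels that are non-positive at long range underlie the packing bounds of Cohn and Elkies [14]. We use one in a Cauchy–Schwarz argument of large sieve type [15].
- Shen [5] used force balance at the closest pair for $N=7$.

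## II. Method

We set $\epsilon=1$ and take the pair equilibrium separation $2^{1/6}\sigma$ as the unit of length, so that $0.87\sigma=0.77508\ldots$. With $u=r^{-6}$,

$$V(r)=u^2-2u,\qquad f(r)=-V'(r)=12u(u-1)/r .$$

We also write $V(r)=v(p)$ with $p=r^2$, and $z_+=\max(z,0)$. All decimals below are values of the explicit expressions given. Bounds are rounded in the safe direction.

### The moves

A *site* of a configuration is a point at distance at least 1 from every atom and exactly 1 from at least two atoms. Adding an atom at a site lowers the energy by at least 2. Let atoms 1 and 2 be a closest pair, at distance $a$.

- **Move A.** Remove any one atom and put it at a site of the remaining atoms.
- **Move B.** Remove atom 1 or atom 2, and shift its partner by $t=0.11a$ towards the vacated position. Then put the removed atom at a site of the resulting $N-1$ atoms.

**Lemma 1.** *At a stationary point with $a\le0.87\sigma$, sites exist for all $N+2$ moves.*

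*Proof.* Any configuration with two atoms within distance 2 has a site. To see this, choose the highest atom among those having a neighbour within distance 2, and consider the unit sphere around it. The top of the sphere is at distance at least 1 from every atom. Some other point of the sphere is within distance 1 of a neighbour. By continuity the sphere contains a site.

If the removed atom is neither 1 nor 2, the closest pair remains. Since $t<0.1$, it now suffices by symmetry to show that two of the atoms $2,\dots,N$ are within distance $1.9$.

Suppose not. Then balls of radius $0.95$ around these atoms are disjoint. For $r\ge1$ we have $|f(r)|\le12r^{-7}$, and $r^{-7}$ is subharmonic. Averaging over the balls bounds the force on atom 2 from atoms $3,\dots,N$ by

$$\frac{36}{0.95^3}\int_{0.95}^\infty r^{-5}\,dr<13 .$$

This cannot balance $f(a)>250$. ∎

### A bound on the attraction

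Let

$$B(s)=\tfrac1{120}\left[(3-|s|)_+^5-6(2-|s|)_+^5+15(1-|s|)_+^5\right]$$

be the centred quintic B-spline. We use the following standard properties [16].

- $B\ge0$, and its Fourier transform is $[\sin(\xi/2)/(\xi/2)]^6$.
- $\sum_iB(s-i)=1$ and $\sum_i iB(s-i)=s$.
- $B''(s)=C(s+1)-2C(s)+C(s-1)$, where $C$ is the centred cubic B-spline.
- $32B(s/2)=\sum_{|i|\le3}\binom6{i+3}B(s-i)$.

Define

$$S(s)=32\left[7B(s/2)-B(s/2-1)-B(s/2+1)\right]=\sum_i c_iB(s-i),$$

where $c_{-i}=c_i$, $(c_0,\dots,c_5)=(128,89,22,-8,-6,-1)$, and the other $c_i$ vanish. The first form shows that $S$ has a non-negative Fourier transform. Also

$$S(0)=\tfrac{328}3,\quad S''(0)=-\tfrac{184}3,\quad S(3)=-\tfrac15,\quad S(6)=-\tfrac4{15},$$

and $S(s)=0$ for $|s|\ge8$.

From now on $h=0.24$ and $s=r/h$. Our kernel is

$$\varphi(r)=\frac{S'(s)}{s\,S''(0)},\qquad\text{so that}\qquad \int_r^\infty\varphi(\rho)\,\rho\,d\rho=\frac{3h^2}{184}\,S(s).\tag{1}$$

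By (1), integrating $\varphi(|\mathbf x|)$ over parallel planes gives a positive multiple of $S$. Its three-dimensional Fourier transform is therefore non-negative. Hence $\varphi$ is positive definite on $\mathbb R^3$, and $|\varphi|\le\varphi(0)=1$.

For $w=r/0.48\ge1$, differentiation gives

$$\varphi(r)=\frac{13(3-w)_+^4-58(2-w)_+^4-(4-w)_+^4}{184\,w}.\tag{2}$$

For $w\ge2$ this is non-positive, because $4-w\ge2(3-w)$. For $0.63\le r\le0.96$, put $y=2-w\in[0,0.6875]$. The numerator becomes

$$-3+20y+54y^2+44y^3-46y^4,$$

which is increasing and convex in $y$ on this range and negative at $r=0.91$. The factor $1/(2-y)$ is also increasing and convex. Therefore

$$\varphi_+\text{ is convex on }[0.63,0.96],\qquad \varphi(r)\le0\ \text{ for } r\ge0.91.\tag{3}$$

Next, for $n=4,7,10,13,\dots$, take the weights

$$m_4=0.0101,\qquad m_7=0.0048,\qquad m_n=1/(4n^2)\quad(n\ge10),$$

and define

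$$W(r)=\frac1r\sum_n m_n\left[S(s-n)-S(s+n)\right].$$

We measure the crowding of a configuration by

$$M=1+\max_i\sum_{j\ne i}\varphi_+(r_{ij}).$$

**Lemma 2.** *In any configuration, every atom $i$ satisfies*

$$\sum_{j\ne i}W_+(r_{ij})^2\le31.61\,M .$$

*Proof.* Put atom $i$ at the origin. For finite measures define the positive semidefinite form

$$\langle\mu,\nu\rangle=\iint\varphi(|\mathbf x-\mathbf y|)\,d\mu(\mathbf x)\,d\nu(\mathbf y).$$

Let $\omega_n$ be the uniform probability measure on the sphere of radius $nh$. By (1),

$$(\varphi*\omega_n)(r)=\frac{3h^2}{184}\,\frac{S(s-n)-S(s+n)}{2rnh}.$$

Thus $W=\varphi*F$ for $F=\sum_n(368\,n\,m_n/3h)\,\omega_n$. Only finitely many shells affect the values of $W$ at the atoms, and we discard the rest.

Now $S(n+n')=0$, and $S(n-n')\le0$ for $n\ne n'$. Hence

$$\langle F,F\rangle\le\frac{368}{3h^2}\cdot\frac{328}3\sum_n m_n^2<31.61 .$$

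Here we used $\sum_n m_n^2<1.3574\times10^{-4}$. This follows by summing the terms $n\le16$ and bounding the rest with $\sum_{n=19,22,\dots}n^{-4}\le\frac13\int_{17.5}^\infty x^{-4}dx$.

Let $\mu$ put mass $\mu_j=W_+(r_{ij})$ at each atom $j\ne i$. Then $\langle\mu,F\rangle=\sum_j\mu_j^2$, while

$$\langle\mu,\mu\rangle\le\sum_{j,k}\tfrac12(\mu_j^2+\mu_k^2)\,\varphi_+(r_{jk})\le M\sum_j\mu_j^2 .$$

The Cauchy–Schwarz inequality completes the proof. ∎

**Lemma 3.** *$W$ has the following lower bounds.*

| $r$ | $[0.77,0.78]$ | $[0.78,0.93]$ | $[0.93,1.02]$ | $[1.02,1.26]$ | $[1.26,\infty)$ |
|---|---|---|---|---|---|
| $W\ge$ | $1.16$ | $1.17$ | $1.089/r$ | $1.11/r^2$ | $1.416/r^3$ |

*Proof.* By (1) and (3), $S(s+n)\le0$ for $n\ge4$. Hence

$$rW(r)\ge\Psi(r):=\sum_i b_iB(s-i),\qquad b_i=\sum_nc_{i-n}m_n .$$

Moreover $h^2\Psi''=\sum_i\delta_iC(s-i)$, where $\delta_i=b_{i-1}-2b_i+b_{i+1}$. The values we need are in Tables I and II.

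**Table I.** Spline coefficients multiplied by $10^4$, to the nearest integer.

| $i$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $b_i$ | −808 | 2174 | 8701 | 12544 | 10020 | 6344 | 5136 | 4201 | 3091 | 2698 | 2253 | 1760 |
| $\delta_i$ | | 3545 | −2684 | −6367 | −1152 | 2468 | 273 | −175 | 716 | | | |

**Table II.** Values of $\Psi$, rounded down.

| $r$ | 0.72 | 0.78 | 0.93 | 1.02 | 1.20 | 1.26 | 1.32 | 1.44 | 1.56 | 1.68 | 1.80 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $\Psi$ | .8051 | .9161 | 1.0897 | 1.1057 | .9718 | .9002 | .8262 | .6912 | .5910 | .5218 | .4675 |

Each claimed lower bound for $rW$ is convex in $r$ on its interval. We treat three ranges.

*(i) $r\le1.2$.* Between consecutive integer values of $s$, four of the weights $C(s-i)$ are non-zero. They sum to 1, and the middle two sum to at least $5/6$. Since $3545<5\times2684$ and $2468<5\times1152$, the function $\Psi$ is concave on $[0.72,1.2]$. It is therefore enough to check the bounds at the ends of their intervals and at $r=1.2$. Table II does this, with linear interpolation giving $\Psi(0.77)\ge0.8976$.

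*(ii) $1.2\le r\le1.8$.* Here $h^2\Psi''\le0.2468$, and the nodes of Table II are at most $h/2$ apart. So $\Psi$ lies at most $0.2468/32<0.008$ below its chords. At every node in this range, $\Psi$ exceeds the required bound by more than $0.008$.

*(iii) $r\ge1.8$.* Only indices $i\ge5$ contribute. Let $\chi(s)=24.584/s^2$ for $s\ge7.5$, continued to the left by its tangent. Then $\chi$ is convex, and $\chi(s)\ge1.416/r^2$ in the present range. If $b_i\ge\chi(i)$ for all $i\ge5$, Jensen's inequality gives $\Psi\ge\chi$.

For $i=5,\dots,12$, the numbers $10^4\chi(i)$ are at most

$$7285,\ 6119,\ 4954,\ 3842,\ 3036,\ 2459,\ 2032,\ 1708,$$

all below the entries of Table I.

For $i\ge13$ it suffices that $\sum_nc_{i-n}(i/n)^2\ge98.34$. We bound the positive terms using $(i/(i+j))^2\ge1-2j/i$. We also use $(i/(i-4))^2\le1+14/i$ for $i\ge14$, and $(i/(i+4))^2\le1-5/i$ for $i\ge15$. The sum is then at least

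$$\begin{aligned}
&128-8\times1.69-8>106 &&(i\equiv1\bmod3),\\
&111+90/i-6(1+14/i)-1>104 &&(i\equiv2\bmod3),\\
&111-90/i-2.25-6(1-5/i)\ge98.75 &&(i\equiv0\bmod3).
\end{aligned}$$

This proves the lemma. ∎

### The cost of relaxation

The next lemma bounds the contribution of one spectator atom to move B. Its squared distance from the shifted atom changes from $p$ to $p'$.

**Lemma 4.** *Let $p=r^2$, $\;0\le t\le\min(0.11r,\,0.0853)$ and $0.89p\le p'\le(r+t)^2$. Then*

$$G:=-2v(p)+v(p')+(p-p'+t^2)\,v'(p)\le W_+(r)^2 .$$

*In particular, taking $t=0$ and $p'=p$, we have $V+W_+^2\ge0$ everywhere.*

*Proof.* By Lemma 3 it suffices to prove

$$\begin{aligned}
G&\le0 &&(r\le0.78), & G&\le1.368 &&(0.78\le r\le0.93),\\
r^2G&\le1.185 &&(0.93\le r\le1.02), & r^4G&\le1.23 &&(1.02\le r\le1.26),\\
r^6G&\le2.004 &&(r\ge1.26).
\end{aligned}\tag{4}$$

Put $q=p'/p$ and $d_k(q)=q^{-k}-1+k(q-1)\ge0$. Then

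$$G=2u-u^2+\frac{6t^2u(1-u)}{p}+D,$$

where

$$D=v(p')-v(p)-(p'-p)v'(p)=d_6u^2-2d_3u .$$

We have $d_6(0.89)=0.352148\ldots$ and $d_3(0.89)=0.088502\ldots$. We will repeatedly use

$$\max_{u>0}u^\lambda(\beta-\alpha u)=\frac{\beta}{1+\lambda}\left(\frac{\lambda\beta}{(1+\lambda)\alpha}\right)^{\lambda}.\tag{5}$$

*Case $r\le1$.* The derivative $v'$ is increasing and non-positive on $(0,1]$, and positive beyond. Thus $\partial G/\partial p'=v'(p')-v'(p)$ has the sign of $p'-p$. It is enough to consider the two extreme values of $p'$.

At $p'=0.89p$ the term in $t^2$ is non-positive, so

$$G\le1.823u-0.647u^2 .$$

This is negative for $r\le0.78$. By (5) it also gives $G\le1.285$ and $r^2G\le1.1847$.

At $p'=(r+t)^2$ we have

$$G=-2V(r)+V(r+t)+tf(r).$$

This increases with $t$, since $V'(r+t)\ge V'(r)$. For $r\le0.79$ we may replace $t$ by $0.11r$. That gives $G\le1.611u-0.394u^2$, which is negative because $u>4.1$.

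For $0.79\le r\le1$ we replace $t$ by $0.0853$ and call the result $g(r)$. With $\tau=0.0853/r$,

$$r^2g''=-156u^2A_{14}+84uA_8,\qquad A_k=2-(1+\tau)^{-k}-k\tau .$$

Each $A_k$ decreases with $\tau$, so $A_8<0.8$. Hence $g$ is concave provided $uA_{14}\ge0.431$, which holds on each of three intervals:

| $r$ | $[0.79,0.88]$ | $[0.88,0.96]$ | $[0.96,1]$ |
|---|---|---|---|
| $\tau\le$ | 0.108 | 0.097 | 0.089 |
| $A_{14}\ge$ | 0.25 | 0.368 | 0.45 |
| $u\ge$ | 2.15 | 1.27 | 1 |

Direct evaluation gives

$$g'(0.90)\approx1.48,\quad g(0.92)\approx1.3493,\quad g'(0.92)\approx-0.508,$$

$$g(0.96)\approx1.2785,\quad g'(0.96)\approx-2.715 .$$

The maximum of $g$ therefore lies in $[0.90,0.92]$, and the tangent at $0.92$ shows that it is below $1.361$. The tangent at $0.96$ gives

$$r^2g\le r^2(3.885-2.714r)<1.18 .$$

This proves (4) for $r\le1$.

*Case $r\ge1$.* Now $6t^2\le0.044$ and $0.89\le q\le1.0853^2$. The function $D/u=d_6u-2d_3$ is affine and non-decreasing in $u$. At $u=1$ it equals $(q^{-3}-1)^2\le0.176$.

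At $u=\frac12$ it equals $e(q)/2$, where $e=d_6-4d_3$. We have $e(1)=e'(1)=0$ and $e''=42q^{-8}-48q^{-5}$. So $e$ is concave, and hence non-positive, for $q^3\ge7/8$. On the rest of the range $e$ is convex, and $e(0.89)<-0.001$. Thus $e\le0$ throughout, and

$$D\le0.176\,u\,(2u-1)_+ .$$

For $\frac12\le u\le1$ it follows that $G\le1.868u-0.692u^2$. The corresponding bound on $r^2G$ increases with $u$, so $r^2G\le1.176$. Equation (5) gives $r^4G\le1.229$.

For $u\le\frac12$ we get $G\le2.044u-1.044u^2$, so (5) gives $r^4G\le1.209$. In this range we also have

$$r^6G\le2+0.044\,p^{-1}-p^{-3}\le2.004 .$$

This completes the proof of (4). ∎

### The cost of crowding

**Lemma 5.** *For every $r>0$,* $\;200\,\varphi_+(r)\le V(r)+W_+(r)^2$.

*Proof.* For $r\ge0.91$ this follows from (3) and Lemma 4. For $r\le0.63$ we have $V>200$ and $\varphi\le1$.

In between, $V$ is convex and so lies above its tangent at any point $r_0$ of that range. On each interval of Table III, let $L$ be the stated tangent, plus $1.368$ in the last three rows. Lemma 3 gives $L\le V+W_+^2$. Since $\varphi_+$ is convex, it suffices to check $L\ge200\varphi_+$ at the ends of the interval, using (2). ∎

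**Table III.** Endpoint values, with $L$ rounded down and $200\varphi_+$ rounded up.

| Interval | $r_0$ | $V(r_0)$ | $f(r_0)$ | $L$ at the ends | $200\varphi_+$ at the ends |
|---|---|---|---|---|---|
| $[0.63,0.78]$ | 0.76 | 16.551 | 343.27 | 61.1, 9.68 | 33.4, 9.04 |
| $[0.78,0.84]$ | 0.83 | 3.238 | 91.04 | 9.15, 3.69 | 9.04, 3.66 |
| $[0.84,0.88]$ | 0.85 | 1.727 | 61.82 | 3.71, 1.24 | 3.66, 1.19 |
| $[0.88,0.91]$ | 0.90 | −0.223 | 22.12 | 1.58, 0.92 | 1.19, 0 |

## III. Results

**Theorem.** *Let $X$ be a stationary point of the LJ energy of $N\ge2$ atoms in three dimensions, with $r_{\min}\le0.87\sigma$. Then at least one of the $N+2$ moves A and B lowers the energy by more than $0.1\epsilon$, whichever site is used.*

*Proof.* The moves exist by Lemma 1. Suppose that each of them, for some choice of site, gains at most $0.1$. Let $Y$ be the configuration of $N-1$ atoms just before the removed atom is put back. Since putting it back gains at least 2, every move satisfies

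$$E(X)-E(Y)\le-1.9 .\tag{6}$$

*Step 1: move A limits the crowding.* For move A, (6) says that $\sum_{j\ne i}V(r_{ij})\le-1.9$ for every $i$. Sum Lemma 5 over $j\ne i$ for an atom $i$ attaining the maximum in $M$, and apply Lemma 2. This gives

$$200(M-1)\le-1.9+31.61\,M,$$

so $M<1.1765$. Lemma 2 now yields, for every atom,

$$\sum_{j\ne i}W_+(r_{ij})^2<37.19 .\tag{7}$$

*Step 2: move B and force balance.* Put atom 1 at the origin, with atom 2 on the positive $z$ axis. For $k\ge3$, let $z_k$ be the height of atom $k$ and let $p_k=r_{1k}^2$. Shifting atom 1 by $t=0.11a$ changes $p_k$ to

$$p_k'=p_k-2tz_k+t^2 .$$

Since $r_{2k}\ge a$, we have $2az_k\le p_k$. Hence $0.89p_k\le p_k'\le(r_{1k}+t)^2$. Also $t\le0.11r_{1k}$ and $t<0.0853$. So Lemma 4 applies, and we denote its left-hand side by $G_{1k}$.

For the move B that removes atom 2, (6) reads

$$V(a)+\sum_{k\ge3}\left[V(r_{2k})+v(p_k)-v(p_k')\right]\le-1.9 .$$

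The force on atom 1 along the axis vanishes, so $f(a)=2\sum_{k\ge3}z_kv'(p_k)$. Equivalently,

$$tf(a)-\sum_{k\ge3}(p_k-p_k'+t^2)\,v'(p_k)=0 .$$

Adding the last two displays gives

$$V(a)+tf(a)+\sum_{k\ge3}\left[V(r_{2k})-V(r_{1k})-G_{1k}\right]\le-1.9 .$$

The same inequality holds with atoms 1 and 2 exchanged. We average the two, and apply Lemma 4 and then (7):

$$V(a)+tf(a)\le-1.9+\tfrac12\sum_{k\ge3}(G_{1k}+G_{2k})<-1.9+37.19-W_+(a)^2 .$$

With $u=a^{-6}$, this becomes

$$2.32u^2-3.32u+W_+(a)^2<35.29 .\tag{8}$$

*Step 3: the contradiction.* If $a\le0.77$, then $u>4.79$ and the left side of (8) exceeds $37$. If $0.77\le a\le0.87\sigma$, then $u\ge2/0.87^6>4.612$, and Lemma 3 gives $W(a)\ge1.16$. The left side then exceeds $34.03+1.34=35.37$. Both cases contradict (8). ∎

**Corollary 1.** *For every $N\ge2$, each global minimum of the LJ cluster has $r_{\min}>0.87\sigma$. The same holds for every stationary point within $0.1\epsilon$ of the global minimum energy.*

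Otherwise one of the moves would lead below the global minimum.

The theorem also gives a guarantee for basin-hopping. Define a *repair step* as the best of the $N+2$ moves, followed by any minimization that does not raise the energy and ends at a stationary point.

**Corollary 2.** *Starting from any stationary point, fewer than $144N$ repair steps lead to a stationary point with $r_{\min}>0.87\sigma$.*

*Proof.* Stationarity under dilation gives $\sum r_{ij}^{-12}=\sum r_{ij}^{-6}$, so the initial energy is negative. Every configuration satisfies $E\ge-14.316N$ (Theorem 5.1 of Ref. 12). While $r_{\min}\le0.87\sigma$, each repair step gains more than $0.1$. ∎

## IV. Conclusions

We have raised the size-independent lower bound on interatomic distances in LJ global minima from $0.768\sigma$ to $0.87\sigma$. This closes 44% of the gap to the value conjectured by Kiessling and Wales [13]. The largest pair energy that a global minimum could contain falls from about $76\epsilon$ to about $12\epsilon$. The constraint $r_{ij}>0.87\sigma$ can be imposed in any exhaustive search at any size, and any local minimum that violates it has an explicit downhill basin-hopping step.

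Two features account for the improvement. First, the condition that no atom gains by moving to the surface is applied to all atoms at once. It then limits the local density without reference to $r_{\min}$. Second, move B recovers the energy stored in the contacts that support the closest pair, as well as the energy of that pair itself.

The conjecture $r_{\min}\ge\sigma$ remains open, and our result does not certify any individual structure in Ref. 1. The constant $0.87$ is not optimized, since the radial function $W$ assigns every spectator atom its least favourable direction. We expect that an angle-dependent function would give a modest further gain, and that reaching $\sigma$ will require moves involving more atoms.
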